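# Finite-Size Scaling of the Coagulation Model at Arbitrary Reaction Rate: Exact Correction Functions and a Logarithmic Term

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the finite-size expansion of the concentration in the one-dimensional coagulation model $A+A\to A$ for every coagulation rate $c>0$. For periodic and open boundaries we prove that the scaling function is universal, and that the $1/L$ correction is $(1-c)/c$ times an explicit positive function. For periodic boundaries we also determine the structure of the next order. For $c\ne1$ it contains a term $L^{-2}\ln L$, whose coefficient we compute exactly, so an expansion in pure powers of $1/L$ does not exist. To this order the initial state only shifts the origin of time.

**Key words:** reaction-diffusion systems, finite-size scaling, corrections to scaling, duality, coagulation model

## 1 Introduction

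Krebs, Pfannmüller, Simon and Wehefritz [3] simulated the coagulation model away from its solvable point. Their data raise three questions.

- *Universality.* Is the scaling function exactly independent of the coagulation rate?
- *Form of the corrections.* They found a $1/L$ correction with the sign of $1-c$, and fitted the data by $F_0+F_1/L+F_2/L^2$. What is $F_1$, and is this form correct?
- *Initial conditions.* At which order, and through how many parameters, does the initial state enter?

Each of $L$ sites is empty or occupied ($\eta_j=0,1$). A particle jumps to each neighbouring site

- with rate $1$ if that site is empty,
- with rate $c>0$ if it is occupied, in which case the two particles merge.

Put
$$\Delta'=1-c,\qquad \ell=\Delta'/c .$$
Let $N(z,L)$ be the mean number of particles, that is $L$ times the concentration, at time $T=zL^2/4$.

We call a family of initial laws *admissible* if the lattice is almost surely non-empty and, for every $n$, each interval of $r$ sites is empty with probability at most $C_nr^{-n}$, uniformly in $L$. Examples are the full lattice, periodic patterns such as $AA\emptyset\emptyset\cdots$, and uncorrelated states conditioned to be non-empty.

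Let $\vartheta_{\rm e}(z)$ and $\vartheta_{\rm o}(z)$ be the sums of $e^{-\pi^2m^2z/2}$ over the even and the odd $m\in\mathbb Z$. Define $F_0=\vartheta_{\rm e}+\vartheta_{\rm o}$ and
$$\Phi(z)=2\sum_{\vartheta\in\{\vartheta_{\rm e},\vartheta_{\rm o}\}}\Big(\vartheta(z)^2-\vartheta'(z)\int_0^z\vartheta\Big)-2F_0(z)-4zF_0'(z).\tag{1.1}$$

**Theorem 1 (periodic boundaries).** *For every $c>0$ and all admissible initial laws, locally uniformly in $z>0$,*
$$N=F_0+\frac{\ell\,\Phi}{L}+\frac1{L^2}\Big[\frac z6F_0''+\ell^2\Psi+\big(b_L-\kappa\,\ell^2\ln L\big)F_0'\Big]+O(L^{-2-\delta_0}),\tag{1.2}$$
*where $\delta_0>0$, $\Phi>0$ and*
$$\kappa=\frac{17\sqrt3-28}{\pi}\approx0.460 .$$
*The function $\Psi(z)$ depends neither on $c$ nor on the initial law. The numbers $b_L$ are bounded and do not depend on $z$.*

**Theorem 2 (open boundaries).** *Under the same assumptions, for every $\delta>0$,*
$$N=F_0^{\rm op}+\ell\,\Phi^{\rm op}/L+O(L^{-2+\delta}).$$
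*Here $F_0^{\rm op}(z)$ is the scaling function of the case $c=1$, and $\Phi^{\rm op}(z)>0$ is given by (4.11).*

The case $c=1$ was solved in [1, 2]. For other rates the Bethe ansatz gives the relaxation times, whose $1/L$ corrections are proportional to $\ell$ [4, 5], but it has not given the concentration. On the infinite chain, closure approximations [6, 7] suggested a correction proportional to $\ell/t$, and Simon's simulations [8] favoured $\ell/\pi t$. This agrees with $\Phi\sim4/\pi z$ as $z\to0$. We know of no earlier derivation of the finite-size correction functions for $c\ne1$, or of the term $L^{-2}\ln L$.

We borrow the Pfaffian formulae for $c=1$ [9, 10, 11], the dual cluster argument of [12] and the reflection principle [13]. Summing repeated encounters of a pair is the familiar ladder summation of field theory [14], which we carry out with error bounds. The logarithm is a resonance between correction exponents in the sense of Wegner [15].

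Section 2 collects estimates for the process and its dual walks. Section 3 compares the frequency of reactions at rate $c$ with that at rate $1$. The theorems are proved in Section 4 and discussed in Section 5.

## 2 Dual Walks

We write $\mathbb E_t$ for the expectation at time $t$, and $\mathbb E^*_t$ for the special case of $c=1$ and a full initial lattice. Constants may depend on $c$, on the $C_n$ and on a fixed $C_0$. Outside Section 2.1 we take $1\le t\le C_0L^2$.

The symbol $\tilde O(Z)$ means $O(t^\delta Z)$ for every $\delta>0$, and *negligible* means $O(t^{-n})$ for every $n$. The second difference is denoted by $\nabla^2$.

The generator is $\mathcal L_c=\mathcal L_1-\Delta'\mathcal C$, where $\mathcal C$ generates coagulation at unit rate.

### 2.1 Clusters and Gaps

**Lemma 1.** *Let $A$ be a set of $n\ge2$ sites, with distances $g_i$ between (cyclically) successive elements, and let $\eta_A=\prod_{a\in A}\eta_a$. For every initial law and all $t>0$,*
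$$\mathbb E_t\,\eta_A\le Ct^{-n/2}\prod_i\min(1,g_it^{-1/2}).$$

*Proof.* We first show $\mathbb E_t\eta_A\le Ct^{-n/2}$. The semigroup of $\mathcal L_1$ preserves increasing functions, and $\mathcal Cf\le0$ for increasing $f$. By Duhamel's formula the case $c>1$ is therefore dominated by $c=1$.

For $c\le1$, put on each bond arrows in both directions at rate $c$ (move and merge) and swaps at rate $1-c$. Let $Z_a(u)$ be the set of sites at time $t-u$ whose paths reach $a$ at time $t$. These sets are disjoint, and $\eta_A=1$ requires all $Z_a(t)$ to be non-empty.

While they are all non-empty, each size $|Z_a|$ jumps up and down at equal rates, at least $c$ each. A jump affecting two sizes raises one and lowers the other. Let $\phi_u(m)$ be the survival probability of a walk that jumps at rate $c$ in each direction and is absorbed at $0$. It is increasing and concave in $m$, so $\prod_a\phi_{t-u}(|Z_a(u)|)$ is a supermartingale. This gives the bound $\phi_t(1)^n\le Ct^{-n/2}$.

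Next take any $c$. A bond inside $A$ contributes $-2c\eta_A$ to $\mathcal L_c\eta_A$. A bond from $a\in A$ to $a'\notin A$ contributes $\eta_{A\setminus a}(\eta_{a'}-\eta_a-c\eta_a\eta_{a'})$. Dropping the last term, we see that $\mathbb E_t\eta_A$ is a subsolution for $n$ exclusion particles killed at rate $2c$ per adjacent pair. Hence it is at most $Ct^{-n/2}$ times their probability of surviving until $t/2$.

Let $\phi^c_u(g)$ be this survival probability for two particles on $\mathbb Z$ at distance $g$. The distance is a birth-and-death chain with harmonic function $g+\ell$, so $\phi^c_u$ is increasing and at most $Cg/\sqrt u$. The product $\prod_i\phi^c_u(g_i)$ is a supersolution for $n$ particles. Indeed, a jump changing two gaps changes them in opposite directions, and a blocked jump only removes the increase of a gap. ∎

**Lemma 2.** *Fix $\delta>0$. If $r\ge(1+s)^{1/2+\delta}$, a given interval of $r$ sites is empty at time $s$ with probability $O(r^{-n})$ for every $n$.*

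*Proof.* Except with probability $O(r^{-n})$, the middle third initially contains a particle. Follow it through all mergers until it has moved a distance $r/4$. Its position is a martingale with bounded jump rates, plus a drift bounded by $|\Delta'|$ times the time $\Lambda$ that it spends next to another particle.

By Lemma 1, from any configuration, the mean of $\Lambda$ is at most
$$r^{2/3}+Cr\int_{r^{2/3}}^\infty u^{-3/2}du\le C'r^{2/3}.$$
The Markov property then gives $\mathbb P(\Lambda>2kC'r^{2/3})\le2^{-k}$. The martingale exceeds $r/8$ in modulus before time $s$ with probability at most $2e^{-r^2/C(s+r)}$. ∎

### 2.2 Patterns and Contacts

The *cut* $x$ lies between the sites $x$ and $x+1$. Let $e(x,x')$ indicate that the sites $x+1,\dots,x'$ are empty. Let $\Gamma_x=\eta_x\eta_{x+1}$ indicate a *contact* at $x$. On the open chain the cuts $0$ and $L$ are walls; they never move and have $\Gamma=0$.

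A list $\mathbf x$ of boundedly many cuts, including any walls, divides the lattice into arcs. A *pattern* $f_{\mathbf x}$ is a bounded function of the indicators that these arcs are empty.

A jump across a cut, with or without merging, has the same effect on a pattern as moving the cut one step in the opposite direction. Thus
$$\mathcal Cf_{\mathbf x}=\sum_x\Gamma_x\,(f_{\mathbf x^+}+f_{\mathbf x^-}-2f_{\mathbf x}),\tag{2.1}$$
where the sum runs over the distinct cuts other than walls, and $\mathbf x^\pm$ has all cuts at $x$ moved to $x\pm1$.

The same formula without the factors $\Gamma_x$ gives $\mathcal L_1f_{\mathbf x}$. So for $c=1$ the cuts perform coalescing random walks $\mathbf X_\tau$, absorbed at the walls. We denote their law by $\mathbf P$ and their expectation by $\mathbf E$. Duhamel's formula reads
$$\mathbb E_tf_{\mathbf x}=\mathbf E\,\mathbb E_0f_{\mathbf X_t}+\Delta'\int_0^tI(\tau,t-\tau)\,d\tau,\qquad I(\tau,s)=-\mathbf E\,\mathbb E_s\,\mathcal Cf_{\mathbf X_\tau}.\tag{2.2}$$

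A *contact pattern* $O$ with centre $y$ has three successive cuts $(y_1,y_2,y_3)=(y-1,y,y+1)$. It equals $(1-e(y_1,y_2))(1-e(y_2,y_3))$ times a function of the other arcs. Any pattern multiplied by $\Gamma_y$ can be written in this way; in particular, so can each term of (2.1).

Let $Y_1,Y_2,Y_3$ be the walks started from the three cuts, and let $\mathcal A_\tau$ be the event that $Y_1<Y_2<Y_3$ at time $\tau$. Outside this event $O_{\mathbf X_\tau}$ vanishes. By duality and Lemma 1,
$$\mathbf P(\mathcal A_\tau)=\mathbb E^*_\tau\Gamma_y\le C(1+\tau)^{-3/2}.\tag{2.3}$$
Moreover, for $1\le\tau\le C_0L^2$,
$$\mathbf P\big(\mathcal A_\tau,\text{ and some arc has length in }[1,R]\big)\le C\tau^{-5/2}R^2.\tag{2.4}$$
To see this, apply (2.3) up to time $\tau/2$. A walk absorbed at $0$ lies in $[1,R]$ after a further time $\tau/2$ with probability at most $CR^2/\tau$, whatever its starting point. Apply this to the distance between two walks, or between a walk and a wall. For $R\ge L$, (2.4) follows directly from (2.3).

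**Lemma 3.** *Let $O$ be a contact pattern, let $I$ be as in (2.2) with $f=O$, and let $t=\tau+s$.*

*(i) We have $\mathbf E\,\mathbb E_0O_{\mathbf X_t}=\mathbb E_t^*O+\tilde O(t^{-5/2})$. If $s\le t/2$, then $I=\tilde O(t^{-5/2}(1+s)^{-1/2})$.*

*(ii) Let $\mathbf X'$ be $\mathbf X$ with $Y_1,Y_3$ replaced by $Y_2-1,Y_2+1$. If $\tau\le t/2$, then*
$$I=2\,\mathbf E\big[1_{\mathcal A_\tau}\mathbb E_sO_{\mathbf X'_\tau}\big]+\tilde O\big(t^{-5/2}(1+\tau)^{-1/2}\big).$$

*Proof.* (i) A pattern differs from its value on the full lattice only if an arc of positive length is empty. A term of (2.1) is non-zero only if there is a contact at the cut and an adjacent arc holds exactly one particle. By Lemma 2, arcs longer than $R=t^\delta\sqrt{1+s}$ contribute negligibly (with $s=0$ for the first claim). Now use (2.4) and $\mathbb E_s\Gamma_x\le C(1+s)^{-3/2}$.

(ii) On $\mathcal A_\tau$ we examine the terms of (2.1).

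- The term of $Y_2$ equals $-2O_{\mathbf X'}$, unless there is a contact at $Y_2$ and a third particle in $(Y_1,Y_3]$.
- The term of $Y_1$ requires a contact there and a further particle in $(Y_2,Y_3]$. The term of $Y_3$ is similar.
- The term of any other cut requires a contact there and two further particles in $(Y_1,Y_3]$.

By Lemma 1, each exceptional event has probability at most $C(Y_3-Y_1)^2t^{-5/2}$. If $Y_3=Y_1+L$ on the ring, this bound already holds for a single contact. Outside a negligible event, all displacements are $\tilde O(\sqrt{1+\tau})$. Multiplying by (2.3) gives the claim. ∎

### 2.3 The Solvable Case

On the ring, let $E^*(r,t)=\mathbb E_t^*e(0,r)$. It solves $\partial_tE^*=2\nabla^2E^*$ with boundary values $1$ at $r=0$ and $0$ at $r=L$. Put $K_\pm(r)=E^*(r)\pm E^*(L-r)$.

For $2n$ cuts with arc indicators $e_1,\dots,e_{2n}$, put $\Pi_\pm=e_1e_3\cdots e_{2n-1}\pm e_2e_4\cdots e_{2n}$. Then [11]
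$$\mathbb E^*_t\,\Pi_\pm={\rm Pf}\,[K_\pm(x_j-x_i,t)]_{i<j}.\tag{2.5}$$
Both sides solve the heat equation for distinct cuts, vanish there at $t=0$, and reduce in the same way when two cuts meet. The same argument applies on $\mathbb Z$ and on the open chain. There it shows that the mean of $e(x_1,x_2)e(x_3,x_4)\cdots$ is the Pfaffian of the $\mathbb E_t^*e(x_i,x_j)$ [9, 10].

The contact pattern that we need most is
$$\Gamma_y\,e(x,y-1)=e(x,y-1)-e(x,y)+e(x,y+1)-e(x,y-1)\,e(y,y+1).\tag{2.6}$$
On the ring, with $r=y-x$, its mean under $\mathbb E^*_t$ is
$$S^*=\tfrac12\sum_\pm S[K_\pm],\qquad S[K](r)=(1-K(1))\,\nabla^2K(r)+\nabla^2K(1)\,K(r).\tag{2.7}$$

Let $E^0$ and $K^0_\pm$ be the continuum counterparts of $E^*$ and $K_\pm$. Put
$$\rho=-\partial_rE^0(0)=F_0/L,\qquad \rho_\pm=-\partial_rK^0_\pm(0),$$
so that $\rho_+=2\vartheta_{\rm o}/L$ and $\rho_-=2\vartheta_{\rm e}/L$, with argument $4t/L^2$. The sine series of $E^*$ gives
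$$S^*=S^0+O(t^{-5/2}),\qquad S^0=\tfrac14\sum_\pm\big(\rho_\pm\dot K^0_\pm-\dot\rho_\pm K^0_\pm\big).\tag{2.8}$$
It also shows that each difference in $r$ gains a factor $t^{-1/2}$ in the bound $S^*=O(t^{-3/2})$, and each time derivative gains $t^{-1}$.

On the open chain let $p_t$ be the kernel of one absorbed walk. By the reflection principle,
$$g(x,y):=1-\mathbb E^*_te(x,y)=\sum_{x',y'}p_t(x,x')p_t(y,y')\,{\rm sgn}(y'-x').$$
By the method of images, the differences of $g$ of order $j$ are $O(t^{-j/2})$. With $E=1-g$, the mean of (2.6) is
$$E(x,y-1)g(y,y+1)-E(x,y)g(y-1,y+1)+E(x,y+1)g(y-1,y).\tag{2.9}$$
This expression is antisymmetric in the three adjacent cuts, so it contains three differences. It is therefore $O(t^{-3/2})$, and its differences in $x$ and $y$ are $O(t^{-2})$.

## 3 The Influence of the Coagulation Rate

### 3.1 Leading Order

**Proposition 4.** *Let $O$ be any contact pattern on the ring, or the pattern (2.6) or its mirror image on the open chain. Then*
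$$c\,\mathbb E_tO=\mathbb E^*_tO+\tilde O(t^{-2}).$$

*Proof.* Let $W(s,y)$ and $W^*(s,y)$ be the means under $\mathbb E_s$ and $\mathbb E^*_s$ of the translate of $O$ with centre $y$. A cut that would pass a wall is left on the wall.

In Lemma 3(ii), replace $\mathbf X'_\tau$ by the translate with centre $Y_2$. Each cut moves by $\tilde O(\sqrt{1+\tau})$ without crossing the contact. The pattern changes only if a cut sweeps over a third particle. By Lemma 1 and (2.3), for $\tau\le t/2$,
$$I(\tau,t-\tau)=\sum_{y'}k_\tau(y,y')W(t-\tau,y')+\tilde O\big(t^{-2}(1+\tau)^{-1}\big),\tag{3.1}$$
where $k_\tau(y,y')=2\mathbf P(\mathcal A_\tau,Y_2=y')$.

Consider two particles alone, with coagulation rate $c$, in contact at $y$. Let $k^c_\tau(y,y')$ be twice the probability that they are in contact at $y'$ at time $\tau$. This kernel is symmetric. Applying duality to a two-particle configuration shows that $k=k^1$.

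The two-particle generators at rates $c$ and $1$ differ by the potential $2\Delta'$ at contact. Hence $k^c=k+\Delta'k^c*k$, with convolution in time and composition in space. In other words,
$$(1+\Delta'k^c*)(1-\Delta'k*)=1.\tag{3.2}$$
Now $c\,k^c_\tau(y,y')\,d\tau$ is the law of the time and place of the merger. So $k^c$ has total mass $1/c$. By the proof of Lemma 1, its mass on $\tau>u$ is $O(u^{-1/2})$. Up to a negligible part, it is carried by $|y-y'|=\tilde O(\sqrt{1+\tau})$ when $\tau\le t$.

Let $\bar W$ be $W$ restricted to times in $[t/4,t]$. By (2.2), (3.1) and Lemma 3(i),
$$(1-\Delta'k*)\bar W=W^*+\tilde O(t^{-2})\quad\text{at times in }[t/2,t].$$
At times in $[t/4,t/2]$ the left side is $O(t^{-3/2})$, and before that it is zero. Applying (3.2) gives
$$W(t,y)=W^*(t,y)+\Delta'\int_0^{t/2}\sum_{y'}k^c_\tau(y,y')W^*(t-\tau,y')\,d\tau+\tilde O(t^{-2}).$$

For $\tau\le t/2$ we have
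$$|W^*(t-\tau,y')-W^*(t,y)|\le Ct^{-2}(\sqrt\tau+|y-y'|).\tag{3.3}$$
Indeed, $\partial_tW^*$ involves only arcs of length one, so it is $O(t^{-5/2})$ by (2.4). On the ring $W^*$ does not depend on $y$, and on the open chain we use (2.9).

The tail bound for $k^c$ now gives $W=(1+\Delta'/c)W^*+\tilde O(t^{-2})$. Finally, $1+\Delta'/c=1/c$. ∎

### 3.2 First Order on the Ring

Averaging the initial law over rotations and reflections changes neither $N$ nor admissibility. We therefore assume these symmetries. Let $O$ be the pattern (2.6) with $r=y-x\in[1,L-1]$, and let $I^*$ be $I$ with $\mathbb E^*$ in place of $\mathbb E$. Define
$$S(r,t)=c\,\mathbb E_tO,\qquad D=S-S^*,\qquad B(r,t)=\int_0^tI^*(\tau,t-\tau)\,d\tau-S^*(r,t).$$
The function $B$ is independent of $c$ and of the initial law.

Proposition 4 gives $D=\tilde O(t^{-2})$. Lemma 3(i), (3.1) and (3.3) give $B=\tilde O(t^{-2})$, because $k$ has mass one. For $r\ge t^{1/2+\delta}$, all these functions are $O(r^{-n})$ for every $n$, since they require a long empty interval (Lemma 2). So sums over $r$ effectively contain $\tilde O(\sqrt t)$ terms.

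**Proposition 5.** *Let $t\le t'\le2t$. Suppose that $|\psi|\le1$ and $|\psi(r,s)-\psi(r',s')|\le t^{-3/8}(|r-r'|+|s-s'|^{1/2})$. Then*
$$\int_t^{t'}\sum_r\psi\,(D-\ell B)\,ds=\tilde O(t^{-5/8}).$$

*Proof.* Multiply (2.2) by $c$ and use Lemma 3(i). This gives
$$D=\Delta'B+\Delta'\int_0^t(cI-I^*)(\tau,t-\tau)\,d\tau+\tilde O(t^{-5/2}).$$
Each term of $\mathcal CO_{\mathbf X_\tau}$ is a contact pattern, so Proposition 4 applies to it.

- For $\sqrt t\le\tau\le t/2$, it gives $cI-I^*=\tilde O(\tau^{-3/2}t^{-2})$, by (2.3).
- For $s=t-\tau\le t/2$, we restrict to short arcs as in Lemma 3(i) and get $cI-I^*=\tilde O(t^{-5/2}(1+s)^{-1})$.
- For $\tau\le\sqrt t$ we use Lemma 3(ii) instead.

With $X$ the walk started from $x$, the result is
$$D(r,t)=\Delta'B(r,t)+\Delta'\int_0^{\sqrt t}2\,\mathbf E\big[1_{\mathcal A_\tau}D(Y_2-X,t-\tau)\big]d\tau+\tilde O(t^{-9/4}).\tag{3.4}$$

The averaging kernel in (3.4) has mass $1-O(t^{-1/4})$ and spatial range $\tilde O(t^{1/4})$. Up to a negligible error it is translation invariant, except in strips of that width at $r=0$ and $r=L$. The argument allows the same cutoff $\sqrt t$ at all times in $[t,t']$.

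Multiply (3.4) by $\psi$, sum, integrate, and transfer the averaging to $\psi$. This changes $\psi$ by $\tilde O(t^{-1/8})$, while $\int\sum|D|=\tilde O(t^{-1/2})$. The strips, the ends of the time interval, the missing mass and the remainder contribute $\tilde O(t^{-3/4})$. Hence
$$(1-\Delta')\int\sum\psi D=\Delta'\int\sum\psi B+\tilde O(t^{-5/8}).\qquad∎$$

## 4 The Finite-Size Expansion

### 4.1 Periodic Boundary Conditions

Let $E(r,t)=\mathbb E_te(0,r)$. Then $N=L(1-E(1,T))$, and (2.1) gives the exact equation
$$\partial_tE=2\nabla^2E-2\ell S,\qquad E(0,t)=1,\quad E(L,t)=0.$$

For $c=1$ and the full lattice, with $k=\pi m/L$,
$$N^*=1+2\sum_{m=1}^{L-1}\cos^2\tfrac k2\;e^{-4(1-\cos k)T}=F_0+L^{-2}\big(\tfrac z6F_0''+\tfrac12F_0'\big)+O(L^{-4}),\tag{4.1}$$
as in [1].

**The first correction.** We solve $\partial_tu=2\partial_r^2u-2S^0$ with zero boundary and initial values. By (2.8), direct substitution gives
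$$u=\tfrac12\sum_\pm\Big[\rho_\pm K^0_\pm-\dot K^0_\pm\int_0^t\rho_\pm-\partial_t(\rho_\pm*K^0_\pm)\Big],\tag{4.2}$$
where $*$ is convolution in time. The last term solves the heat equation and cancels the boundary values of the first.

By images, all terms are built from Gaussians and error functions. Those centred at $r=L$ cancel between the two signs up to a factor $e^{-L^2/Ct}$. Hence
$$|\partial_r^ju|\le Ct^{-(1+j)/2}e^{-r^2/Ct}.$$

From (4.2),
$$-\partial_ru(0)=\tfrac12\sum_\pm\Big[\rho_\pm^2-\dot\rho_\pm\int_0^t\rho_\pm-\partial_t(\rho_\pm*\rho_\pm)\Big].$$
In the Laplace variable $2k^2$, the transforms of $\rho_+$, $\rho_-$ and $\rho$ are $\tanh(kL/2)/2k$, $\coth(kL/2)/2k$ and $\coth(kL)/2k$. So $\frac12\sum_\pm\partial_t(\rho_\pm*\rho_\pm)$ has transform $\frac12+\sinh^{-2}kL$. For $t>0$ it therefore equals $2(\rho+2t\dot\rho)/L$.

This shows that $-\partial_ru(0,T)=\Phi/L^2$. Since $S^0\ge0$ and $S^0\not\equiv0$, the maximum principle gives $\Phi>0$. Also $\partial_r^2u(0)=S^0(0)=-\dot\rho/2$, so
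$$-Lu(1,T)=\Phi/L+F_0'/L^2+O(L^{-3}).\tag{4.3}$$

**The remainder.** The function $w=E-E^*-\ell u$ has zero boundary values and satisfies
$$\partial_tw=2\nabla^2w-2\ell(D+\xi),\qquad \xi=S^*-S^0+\partial_r^2u-\nabla^2u=O(t^{-5/2}).$$
The term $\xi$ also decays rapidly for $r\gg\sqrt t$.

Let $h_v(r)$ be the Dirichlet kernel of $2\nabla^2$ from $1$ to $r$ at time $v$. Then
$$-w(1,T)=-\sum_rh_{T-1}(r)\,w(r,1)+2\ell\int_1^T\sum_rh_{T-s}\,(D+\xi)\,ds.$$
The sine series of $h$ gives $h_v\le C/v$ and $\sum_rh_v\le Cv^{-1/2}$, and shows that $h_v$ varies on the length scale $\sqrt v$. For $1\le s\le T/2$ it gives
$$h_{T-s}(r)=r\beta+O\big(r(r^2+s)L^{-5}\big),\qquad\beta=-2F_0'(z)/L^3.\tag{4.4}$$

We now replace $D+\xi$ by $\ell B$. We estimate the effect on four ranges of $s$, applying Proposition 5 on dyadic intervals. Test functions that grow like $r/\sqrt s$ are cut off at $r=s^{1/2+\delta}$.

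- For $s\le L$, use (4.4) and the test function $r/\sqrt t$. The dyadic interval at $t$ contributes $\beta$ times $\tilde O(t^{-1/8})$, which is summable. Together with the initial term, we get $\beta$ times a bounded number independent of $z$, plus $O(L^{-4+\delta})$.
- For $L\le s\le T/2$, the test function $L^3t^{-1/2}h$ gives an error $O(L^{-3-1/8+\delta})$.
- For $T/2\le s\le T-T^{11/12}$, the test function $T^{11/12}h$ gives $O(L^{-3-1/12+\delta})$.
- On the remaining range, the bounds $D,B=\tilde O(T^{-2})$ give $O(L^{-3-1/12+\delta})$.

Combining this with (4.1) and (4.3), we obtain
$$N=F_0+\frac{\ell\Phi}L+\frac{\frac z6F_0''+b'_LF_0'}{L^2}+2\ell^2L\,\Xi+O(L^{-2-1/13}),\qquad \Xi=\int_1^T\sum_rh_{T-s}B\,ds.\tag{4.5}$$
Here $b'_L$ is bounded and independent of $z$. The quantity $\Xi$ involves only the solvable case.

### 4.2 The Logarithm

**An exact formula for $I^*$.** By (2.1) and (2.6), $\mathcal C$ acts on $\Pi_\pm$ by replacing one cut $x$ at a time by the combination
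$$[x-1]-[x]+[x+1]-[x-1,x,x+1].$$
Take the mean $\mathbb E_s^*$ and expand the Pfaffians (2.5). The terms in which two of the three new cuts are paired with each other combine with the first three terms. They give the derivative of ${\rm Pf}\,K_\pm$ in the direction $2S[K_\pm]$.

The other terms occur only for four distinct cuts. They add up to $-\sigma_\pm$, where
$$\sigma(x_0,\dots,x_3)=\sum_{i=0}^3(-1)^{i+1}\det\big[K(x_j-x_i-a)\big]_{a=-1,0,1;\ j\ne i}.$$
Here $K$ is extended as an odd function, and $K(0)$ is read as ${\rm sgn}(j-i)$.

Now let the dual walks run for a time $\tau$. The first part remains the derivative of a Pfaffian, by the argument for (2.5). Its direction becomes $V_\pm=e^{2\tau\nabla^2}2S[K_\pm(s)]$, with Dirichlet conditions. The second part is zero when two cuts meet. It therefore evolves by the free heat flow on $\mathbb Z^4$, after extension by reflections.

Write $S'[K]$ for the derivative of the map $S$ in (2.7). We have shown that
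$$I^*(\tau,s)=-\tfrac12\sum_\pm\Big\{S'[K_\pm(\tau+s)](V_\pm)+(e^{\tau\nabla^2}\sigma_\pm)(-r,-1,0,1)\Big\}.\tag{4.6}$$
On $\mathbb Z$ the same formula holds with the single kernel $K=E^*$.

**Truncation.** For $t^{-1/2}\le\gamma\le1/2$ put
$$B_\gamma=\int_{\gamma t}^{(1-\gamma)t}I^*(\tau,t-\tau)\,d\tau-(2\pi\gamma t)^{-1/2}S^*.$$
We claim that
$$\sum_r|B-B_\gamma|=\tilde O(t^{-3/2}\gamma^{1/2}).\tag{4.7}$$

First, $\int_{\gamma t}^\infty2\mathbf P(\mathcal A_\tau)\,d\tau$ is the survival probability of an adjacent pair. It equals $1-K_+(1,\gamma t)=(2\pi\gamma t)^{-1/2}(1+O(\gamma))$. So $B_\gamma=\tilde O(t^{-2})$, just as for $B$. This disposes of the $r$ within $t^\delta\sqrt{\gamma t}$ of $0$ or $L$.

For the other $r$ and $\tau\le\gamma t$, the walk $X$ meets no other walk, except with negligible probability. Then $Y_2-X-r$ is symmetric on $\mathcal A_\tau$. The first-order Taylor term of $S^*$ in Lemma 3(ii) cancels, and
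$$I^*=2\mathbf P(\mathcal A_\tau)\,S^*(r,t)+\tilde O\big(t^{-5/2}(1+\tau)^{-1/2}\big).$$
Integrating over $\tau\le\gamma t$, and using Lemma 3(i) for $\tau\ge(1-\gamma)t$, proves (4.7).

In $B_\gamma$, all kernels in (4.6) are taken at times at least $\gamma t$. The sums are Riemann sums of piecewise smooth functions, and the values at three adjacent points reduce to third differences. The local limit theorem therefore gives
$$B_\gamma=\mathcal B_\gamma+O(\gamma^{-C}t^{-5/2}).\tag{4.8}$$
Here $\mathcal B_\gamma$ is the same expression formed with Gaussian kernels. It is homogeneous of degree $-4$ in $(r,\sqrt t,L)$. On $\mathbb Z$ it has Gaussian decay in $r/\sqrt t$.

**Passing to the limit.** Fix a small $a>0$. All our estimates also hold on $\mathbb Z$, since the constants do not depend on $L$. There, put
$$m(s)=\sum_{r\ge1}rB(r,s),\qquad q_\gamma=\int_0^\infty r\,\mathcal B_\gamma(r,1)\,dr.$$
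By (4.7) and (4.8), $s\,m(s)=q_\gamma+O(\gamma^{1/3})$ whenever $s^{-2a}\le\gamma\le s^{-a}$.

Compare two values of $\gamma$ within a factor $2$ at the same $s$. This shows that $q_\gamma$ converges as $\gamma\to0$, with error $O(\gamma^{1/3})$. Calling the limit $q$, we get
$$\int_1^{t}m(s)\,ds=q\ln t+q_0+O(t^{-2a/3}).$$

Return to the ring and let $L^{-2a}\le\gamma\le L^{-a}$. Split the integral $\Xi$ into three parts.

- For $s\le\gamma L^2$, the function $B$ agrees with its value on $\mathbb Z$ up to an error smaller than any power of $1/L$. By (4.4), this part is $\beta\int_1^{\gamma L^2}m+O(L^{-3+\delta}\gamma)$.
- The range $s\ge T-\gamma L^2$ contributes $O(L^{-3+\delta}\gamma^{1/2})$.
- In between, use (4.7) and (4.8), and replace $h$ by its continuum limit. This part is $L^{-3}(\mathcal X_\gamma(z)+O(\gamma^{1/3}))$, where $\mathcal X_\gamma$ does not depend on $L$.

Thus
$$L^3\Xi=-2F_0'\,[\,q\ln(\gamma L^2)+q_0]+\mathcal X_\gamma+O(\gamma^{1/3}).$$
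Comparing two values of $\gamma$ at the same $L$ shows that $2\mathcal X_\gamma-4qF_0'\ln\gamma$ converges, with error $O(\gamma^{1/3})$. Call its limit $\Psi(z)$. Substitution in (4.5) gives (1.2) with $\kappa=8q$ and $b_L=b'_L-4q_0\ell^2$.

### 4.3 The Value of the Coefficient

We work on the line with $t=1$. By definition, $q$ is the constant term, as $\gamma\to0$, of $\int_\gamma^{1-\gamma}d\tau\int_0^\infty r\,dr$ applied to the continuum form of (4.6). We treat the two terms of (4.6) in turn.

**First term.** Here $K={\rm erfc}(r/\sqrt8)$ and $\rho=(2\pi)^{-1/2}$. Formula (4.2) becomes
$$u=\rho\,(K+rK'-e^{-r^2/8}).$$
Up to $O(\sqrt\gamma)$, we have $-\int_\gamma^{1-\gamma}V\,d\tau=e^{2\gamma\partial_r^2}u(\cdot,1-\gamma)$.

In the continuum $S[K]=-K'(0)K''+K'''(0)K$, so
$$\int_0^\infty rS[K]\,dr=-K'(0)+K'''(0)\int_0^\infty rK\,dr.$$
We differentiate this in the direction just found, using $K'''(0)=\rho/4$ and $\int_0^\infty rK=2$. The odd extension of $u$ has a jump in its second derivative at $0$, which only produces a multiple of $\gamma^{-1/2}$. The constant term is
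$$-u'(0)+2u'''(0^+)+\frac\rho4\int_0^\infty ru\,dr=2\rho^2+2\rho^2-\tfrac32\rho^2=\frac5{4\pi}.\tag{4.9}$$

**Second term.** Let $\varphi_v$ be the Gaussian density of variance $2v$. Put $\varphi=\varphi_\tau$, $\chi=\varphi_{\tau+2s}$ and $\Theta(y)=\int_{-\infty}^y(\chi-\varphi)$.

Away from the origin, $-K'=p:=2\varphi_{2s}$. The continuum form of $\sigma$ is
$$\sum_i(-1)^i\det\big[K;\,p;\,p'\big](x_j-x_i)_{j\ne i}.$$
Evaluation at $(-1,0,1)$ becomes $\partial_2\partial_3^2$ at the origin. By reflection symmetry, $\int_0^\infty r\,dr$ becomes $\frac12\int_{\mathbb R}(-x_0)\,dx_0$, and the heat flow leaves the weight $-x_0$ unchanged.

So we integrate $-\sigma/2$ against $\prod_jf_j(x_j)$, where $(f_0,\dots,f_3)=(-x,\varphi,-\varphi',\varphi'')$. Write $Kf(y)=\int K(x-y)f(x)\,dx$, and similarly for $p$ and $p'$. The result is $-\frac12\int\det[f_j;Kf_j;pf_j;p'f_j]\,dy=4J(\tau,s)$, with
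$$J=\int\det\begin{pmatrix}y&\varphi&\varphi'&\varphi''\\2s&\Theta&\Theta'&\Theta''\\y&\chi&\chi'&\chi''\\1&\chi'&\chi''&\chi'''\end{pmatrix}dy.$$

Expand along the first column and integrate by parts. With $M[f]=ff''-f'^2$,
$$J=\int\Big\{(y\chi'-\chi)M[\Theta']+(2y\chi'''-\chi'')M[\Theta]-2s\big(\varphi M[\chi']+2\varphi''M[\chi]\big)\Big\}dy.$$

The function $J$ is homogeneous of degree $-2$ in $(\tau,s)$. So we may set $\tau=1$ and integrate over $0<s<\Lambda=1/\gamma-1$. Use Fourier variables with $k_1+k_2+k_3=0$, and put $Q=\sum k_j^2$, $P=k_1k_2$ and $\epsilon_j=e^{-2sk_j^2}$. Then
$$\begin{aligned}J(1,s)=\int\frac{dk_1dk_2}{8\pi^2}(k_1-k_2)^2e^{-Q}\Big\{&(1-\epsilon_1)(1-\epsilon_2)\epsilon_3\Big[2+\frac{7k_3^2}P-(1+2s)\Big(2k_3^2+\frac{4k_3^4}P\Big)\Big]\\&-2s(P+2k_3^2)\epsilon_1\epsilon_2\Big\}.\end{aligned}$$

The integrand is absolutely integrable in $(s,k)$, except for the part $(2-4sk_3^2)\epsilon_3=\partial_s(2s\epsilon_3)$ of the braces. That part contributes a multiple of $\Lambda^{1/2}$ plus $O(\Lambda^{-1/2})$. Its integral over $s\in(0,\infty)$ at fixed $k_3\ne0$ is zero. The constant term is therefore found by integrating over $s\in(0,\infty)$ first.

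Use polar coordinates with $Q=\varrho^2$ and $dk_1dk_2=\varrho\,d\varrho\,d\omega/\sqrt3$. On the unit circle,
$$x:=k_3^2=\tfrac23\cos^2\omega,\qquad P=x-\tfrac12,\qquad(k_1-k_2)^2=2-3x.$$
The radial integrals are $\int\varrho e^{-\varrho^2}d\varrho=\int\varrho^3e^{-\varrho^2}d\varrho=\frac12$. The constant term of $4\int J\,ds$ is thus $\langle R_1+R_2\rangle/(4\pi\sqrt3)$, where $\langle\cdot\rangle$ is the average over $\omega$ and
$$R_1=\frac{2-3x}{P}\big[(10x-6x^2-1)\Omega_1-(6x^2-x)\Omega_2\big],\qquad R_2=-\frac{(2-3x)(3x-\frac12)}{(1-x)^2},$$
$$\Omega_n=1+x^{-n}-(1-k_1^2)^{-n}-(1-k_2^2)^{-n}.$$

The numbers $1-k_1^2$ and $1-k_2^2$ have sum $1+x$ and product $Z=x^2+\frac14$. This gives
$$R_1=36x^2-39x+\frac{47}2-\frac{78x+143}{8Z}+\frac{55x+5}{4Z^2},\qquad R_2=9-\frac{21}{2(1-x)}+\frac5{2(1-x)^2}.$$

We have $\langle x\rangle=\frac13$, $\langle x^2\rangle=\frac16$ and $\langle(\zeta-x)^{-1}\rangle=(\zeta(\zeta-\frac23))^{-1/2}$. Taking the last formula and its derivative at $\zeta=1$ and $\zeta=i/2$, we find
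$$\Big\langle\frac1{1-x},\ \frac1{(1-x)^2},\ \frac1Z,\ \frac xZ,\ \frac1{Z^2},\ \frac x{Z^2}\Big\rangle=\sqrt3\,\Big(1,\ 2,\ \frac85,\ \frac25,\ \frac{624}{125},\ \frac{116}{125}\Big).$$
Hence $\langle R_1\rangle=\frac12(33-27\sqrt3)$ and $\langle R_2\rangle=\frac12(18-11\sqrt3)$. Adding (4.9),
$$q=\frac5{4\pi}+\frac{17\sqrt3-38}{8\pi}=\frac{17\sqrt3-28}{8\pi}.\tag{4.10}$$
This completes the proof of Theorem 1. ∎

### 4.4 Open Boundary Conditions

We first define the correction function. Let $\mathsf p_v(\xi,dx)$ be the kernel of the diffusion with generator $\partial^2$ on $[0,1]$, stopped at the ends. It includes atoms at $0$ and $1$. Put
$$\mathsf g_s(x,y)=\iint \mathsf p_s(x,dx')\,\mathsf p_s(y,dy')\,{\rm sgn}(y'-x'),\qquad n_s(y)=\partial_y\mathsf g_s(x,y)\big|_{x=y},$$
$$\mathsf S_s(x,y)=\Big[n_s\partial_y^2-n_s'\partial_y+\tfrac12(n_s''-\dot n_s)\Big](1-\mathsf g_s(x,y)),$$
$$H_v(dx,dy)=\int_0^1\big[\mathsf p_v(\xi,dx)\,\partial_\xi\mathsf p_v(\xi,dy)-\partial_\xi\mathsf p_v(\xi,dx)\,\mathsf p_v(\xi,dy)\big]d\xi .$$
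Then
$$\Phi^{\rm op}(z)=2\int_0^{z/4}ds\iint_{0\le x<y<1}\mathsf S_s(x,y)\,H_{z/4-s}(dx,dy).\tag{4.11}$$

*Proof of Theorem 2.* For $c=1$ and the full lattice, $N^*=F_0^{\rm op}+O(L^{-2})$ by [2]. Apply (2.2) to each $\eta_j=1-e(j-1,j)$ and sum over $j$. For $x<y$, the total weight of the dual pairs at time $v$ is [13]
$$h_v(x,y)=\sum_j\big[p_v(j-1,x)p_v(j,y)-p_v(j,x)p_v(j-1,y)\big].$$

By Section 2.3, its total mass is $O(Lv^{-1/2})$. By the argument for (2.4), its mass on $y-x\le R$ is $O(Lv^{-3/2}R^2)$. Admissibility then shows that the first term of (2.2) sums to $N^*+O(L^{-2+\delta})$. Therefore
$$N-N^*=\ell\int_0^T\sum_{x<y}h_{T-s}(x,y)\;c\,\mathbb E_s\big[\Gamma_ye(x,y-1)+\Gamma_xe(x+1,y)\big]ds+O(L^{-2+\delta}).$$

By Lemma 2, only $y-x\le L^\delta\sqrt{1+s}$ matters. Proposition 4 lets us replace $c\,\mathbb E_s$ by $\mathbb E^*_s$. The error is at most $CL^{\delta}$ times
$$\int_0^{T/2}\frac{LT^{-3/2}}{1+s}\,ds+\int_{T/2}^T\frac{LT^{-2}}{\sqrt{T-s}}\,ds=O(L^{-2}\ln L).$$
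The two contact terms now contribute equally, by reflection symmetry.

Expand (2.9) in a Taylor series and use the heat equation for $\mathsf g$. Its continuum limit is $\mathsf S$, and that of $h$ is $H$. Passing to these limits costs a factor $O(s^{-1/2}+(T-s)^{-1/2})$ relative to the above bounds on the integrand. This again gives an error $O(L^{-2+\delta})$, and the main term is $\ell\,\Phi^{\rm op}/L$.

Finally, $\mathsf S$ and $H$ are non-negative, being limits of non-negative quantities. In the interior they are analytic and not identically zero. Hence $\Phi^{\rm op}>0$. ∎

## 5 Conclusions

We return to the questions of the introduction.

- *Universality.* For both boundary conditions, the scaling function is the same for all $c>0$ and all admissible initial states. This proves the main numerical finding of [3].

- *Form of the corrections.* The first correction is $F_1=\frac{\Delta'}{1-\Delta'}\Phi$, with $\Phi^{\rm op}$ in place of $\Phi$ on the open chain. This proves the correction exponent $1$ and the sign rule observed in [3].

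  At $z=0.1$, formula (1.1) gives $F_1\approx38.2,\ 12.7,\ -6.4,\ -8.5$ for $\Delta'=0.75,\ 0.5,\ -1,\ -2$. The values fitted in [3] are $45\pm3$, $14.3\pm1.6$, $-4.8\pm1.4$ and $-6\pm1.3$.

  The form of that fit is not asymptotically correct. Since $F_0'<0$, on the ring the quantity $L^2(N-F_0-F_1/L)$ tends to $+\infty$ logarithmically for every $z$ and every $c\ne1$. A second correction function $F_2$ exists only after the logarithm has been subtracted.

- *Initial conditions.* On the ring the initial state first enters at order $L^{-2}$, and only through the number $b_L$. Together with the logarithm, it amounts to shifting the time by $(b_L-\kappa\ell^2\ln L)/4$.

We have not found closed forms for $\Psi$ or $b_L$, and our error bounds are not uniform as $c\to0$. For open boundaries the order $L^{-2}$ remains to be determined.
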